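# A short proof of the Curto–Fialkow extension theorem for recursively determinate moment matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curto and Fialkow proved that a positive bivariate moment matrix whose column relations are generated by $X^n=p(X,Y)$ and $Y^m=q(X,Y)$ has a unique RG extension. We prove this in under a page by one triangular change of basis. The proof uses no positivity, no Gröbner bases and no earlier result on moment problems. The same basis gives their criterion for a representing measure, with one extension step fewer, and their extremal examples. We also show that their companion theorem on degree-reducing relations is false as stated, and give a corrected version.

## 1. The theorem

### Notation

Let $P=\mathbb R[x,y]$, and let $P_k$ be the subspace of polynomials of degree at most $k$, with $P_k=0$ for $k<0$. A truncated moment sequence of degree $2d$ is a linear functional $L:P_{2d}\to\mathbb R$.

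For a linear functional $T$ on $P_{r+s}$, let $M_{r,s}(T)$ be the matrix $(T(uv))$. Its rows are indexed by the monomials $u\in P_r$ and its columns by the monomials $v\in P_s$. We identify polynomials with their coefficient vectors, so the space of *column relations* is
$$\ker M_{r,s}(T)=\{h\in P_s:\ T(uh)=0\text{ for all }u\in P_r\}.$$
The matrix is *recursively generated* if, whenever $h$ is in its kernel and $uh\in P_s$, the product $uh$ is also in its kernel.

Write $M_k(T)=M_{k,k}(T)$ and $M_d=M_d(L)$. Extensions $T$ of $L$ to $P_{2d+1}$ and to $P_{2d+2}$ correspond, respectively, to moment matrices
$$M_{d,d+1}(T)=\begin{pmatrix}M_d&B\end{pmatrix},\qquad M_{d+1}(T)=\begin{pmatrix}M_d&B\\ B^{\mathsf T}&C\end{pmatrix}.$$
Following [CF], when $M_d\succeq0$ we call $M_{d+1}$ an *RG extension* if it is recursively generated, $\ker M_d\subseteq\ker M_{d+1}$, and $\operatorname{Ran}B\subseteq\operatorname{Ran}M_d$.

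Fix $1\le n,m\le d$ and
$$f=x^n-p,\qquad g=y^m-q,$$
where $p\in P_{n-1}$, $q\in P_m$, and $q$ has no $y^m$ term. The matrix $M_d$ is *recursively determinate* if its kernel contains such a pair, possibly after interchanging $x$ and $y$. Put
$$I=fP+gP,\qquad I_k=fP_{k-n}+gP_{k-m}.$$
The hypothesis in [CF] is that the column relations of $M_d$ are generated entirely by $f$ and $g$ "via recursiveness and linearity". This says that $\ker M_d=I_d$; see [CF, (2.3)–(2.4)].

**Theorem 1** ([CF, Theorem 2.1, Corollary 2.2 and Theorem 2.3]). *Suppose that $\ker M_d=I_d$.*

*(a) There is exactly one recursively generated moment matrix $(M_d\ \ B)$. It satisfies $\operatorname{Ran}B\subseteq\operatorname{Ran}M_d$.*

*(b) There is exactly one recursively generated extension $M_{d+1}$ with $\ker M_d\subseteq\ker M_{d+1}$. Its upper right block is $B$, and its kernel contains $I_{d+1}$.*

*In particular, if $M_d\succeq0$, then $M_d$ has a unique RG extension.*

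### Previous work

Fialkow [F] introduced recursively determinate matrices and an algorithm for extending them. The only proof of Theorem 1 that I know is the original one. It builds $B$ entry by entry in three bands of columns. Eight lemmas [CF, Section 4] then verify that the bands agree with the old moments, fit into a Hankel block, and lie in the range of $M_d$. The argument is adapted a second time to build $C$. The case $n+m\le d+1$ is referred to the flat extension theorem.

The theory of flat moment matrices has been simplified algebraically by Laurent [L], Schweighofer [S], and Laurent and Mourrain [LM]. The matrices in Theorem 1 are not flat when $n+m>d+1$, so the flat extension theorem does not apply to them. I borrow two ideas from [S]: extend $L$ at once to a functional that vanishes on an ideal, and split monomials as in Step 2 below. The proof in [S] rests on Gröbner bases and Buchberger's algorithm.

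### What is new

The main contribution is the proof in Section 2. We expand polynomials in powers of $f$ and $g$, a two-variable form of the classical $f$-adic expansion. The extension can then be *defined on a basis*, so there is no overdetermined system whose consistency must be checked. The blocks $B$ and $C$, and the flat and non-flat cases, are handled together.

Sections 3–5 are not needed for Theorem 1. They treat the other principal results of [CF].

- In [CF], positive recursively generated extensions up to $M_{2d-1}$ are shown to suffice for a representing measure. We show that $M_{2d-2}$ suffices for $d\ge2$, and that $M_{2d-3}$ does not suffice for any $d\ge3$.
- We reprove [CF, Theorem 2.5] in a paragraph.
- We give a counterexample to [CF, Theorem 2.13] and replace that theorem by a necessary and sufficient condition.

## 2. Proof of Theorem 1

**Step 1: a basis and a functional.** Order the monomials by degree and then by the exponent of $y$:
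$$1<x<y<x^2<xy<y^2<\cdots.$$
This order is preserved by multiplication, and the leading terms of $f$ and $g$ are $x^n$ and $y^m$. Hence the product
$$x^ay^bf^ig^j\qquad(0\le a<n,\quad 0\le b<m,\quad i,j\ge0)\tag{1}$$
has leading term $x^{a+ni}y^{b+mj}$. By division of the exponents with remainder, every monomial is the leading term of exactly one such product. The products of degree at most $k$ are therefore related to the monomials in $P_k$ by a unitriangular matrix. So they form a basis of $P_k$, for every $k$.

Define a linear functional $\Lambda$ on $P$ by its values on the basis (1):
$$\Lambda(x^ay^bf^ig^j)=\begin{cases}L(x^ay^b)&\text{if }i=j=0,\\ 0&\text{otherwise.}\end{cases}$$
This makes sense because $a+b\le n+m-2\le2d$. Multiplying a basis element by $f$ raises $i$, and multiplying it by $g$ raises $j$. Hence
$$\Lambda(I)=0.\tag{2}$$

**Step 2: recognizing $\Lambda$.** *Let $r,s\ge d$, and let $T$ be an extension of $L$ to $P_{r+s}$ with $I_s\subseteq\ker M_{r,s}(T)$. Then $T=\Lambda$ on $P_{r+s}$.*

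Indeed, a monomial $w$ with $wf\in P_{r+s}$ factors as $w=uv$ with $u\in P_r$ and $v\in P_{s-n}$. Since $vf\in I_s$, we get $T(wf)=T(u\cdot vf)=0$. The same argument applies to $g$. Thus $T$ vanishes on all multiples of $f$ or $g$ in $P_{r+s}$, including the basis elements with $(i,j)\ne(0,0)$. On the remaining basis elements, $T=L=\Lambda$.

**Step 3: conclusion.** Step 2 with $r=s=d$ and $T=L$ shows that $\Lambda$ extends $L$.

Any matrix as in (a) or (b) is recursively generated and has $f$ and $g$ in its kernel, so its kernel contains $I_{d+1}$. By Step 2 it equals $M_{r,d+1}(\Lambda)$, with $r=d$ in (a) and $r=d+1$ in (b). This proves uniqueness.

It remains to check that these two matrices have the required properties. The hypothesis and (2) give
$$\ker M_d\ \subseteq\ I\cap P_{d+1}\ \subseteq\ \ker M_{r,d+1}(\Lambda)\qquad(r=d,\ d+1).\tag{3}$$
For $r=d+1$, this gives both kernel inclusions in (b). In particular $B^{\mathsf T}h=0$ for all $h\in\ker M_d$, so
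$$\operatorname{Ran}B\subseteq(\ker M_d)^\perp=\operatorname{Ran}M_d.$$

Finally, let $h\in\ker M_{r,d+1}(\Lambda)$ and $uh\in P_{d+1}$. If $u$ is constant, then $uh$ is in the kernel. Otherwise $h\in P_d$, so $h\in\ker M_d\subseteq I$. Then $uh\in I\cap P_{d+1}$, which lies in the kernel by (3). Both matrices are therefore recursively generated. ∎

## 3. Representing measures

In this section we assume only that $I_d\subseteq\ker M_d$. This covers every recursively generated, recursively determinate matrix, whatever further relations it has. By Step 2, $\Lambda$ still extends $L$.

Let $R$ be the span of the $nm$ monomials $x^ay^b$ with $a<n$ and $b<m$. By Step 1, $I$ is exactly the span of the other basis elements (1). Hence
$$P=R\oplus I,\qquad P_k=(R\cap P_k)\oplus I_k,\qquad I\cap P_k=I_k.\tag{4}$$
In particular, $\Lambda$ is the only extension of $L$ to $P$ that vanishes on $I$. Let $\bar u$ denote the component of $u$ in $R$. By (2),
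$$\Lambda(uv)=\Lambda(\bar u\,\bar v)\qquad(u,v\in P).\tag{5}$$
Let $H$ be the $nm\times nm$ matrix $(\Lambda(uv))$ indexed by the monomials of $R$.

A *representing measure* for $L$ is a positive Borel measure $\mu$ on $\mathbb R^2$ such that $L(u)=\int u\,d\mu$ for all $u\in P_{2d}$.

**Theorem 2.** *Suppose that $I_d\subseteq\ker M_d$, and put $D=\max(d,\,n+m-2)$. The following are equivalent.*

1. *$L$ has a representing measure.*
2. *$L$ has an extension $T$ to $P_{2D}$ such that $M_D(T)$ is positive semidefinite and recursively generated.*
3. *$H\succeq0$.*

*When they hold, there is a representing measure with exactly $\operatorname{rank}H$ atoms.*

*Proof.* $1\Rightarrow2$. Let $\mu$ represent $L$. Since $\int(f^2+g^2)\,d\mu=L(f^2+g^2)=0$, every polynomial $u$ equals $\bar u$ almost everywhere. So $u$ is integrable and $\int u\,d\mu=L(\bar u)=\Lambda(u)$. Thus $M_D(\Lambda)\succeq0$. Its kernel consists of the polynomials in $P_D$ that vanish almost everywhere, so it is recursively generated.

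$2\Rightarrow3$. Since $T(f^2)=T(g^2)=0$, positivity puts $f$ and $g$ in $\ker M_D(T)$. This kernel therefore contains $I_D$, and $T=\Lambda$ on $P_{2D}$ by Step 2. As $R\subseteq P_D$, the matrix $H$ is a principal submatrix of $M_D(T)$.

$3\Rightarrow1$. This is the standard spectral argument. By (5), the form $\langle u,v\rangle=\Lambda(uv)$ is positive semidefinite on $P$ and has the same rank as $H$. Its null space $N=\{h:\Lambda(hP)=0\}$ is an ideal. So multiplication by $x$ and by $y$ are commuting symmetric operators on the Euclidean space $P/N$, which has dimension $\operatorname{rank}H$.

Choose an orthonormal basis $(e_k)$ of joint eigenvectors, with eigenvalue pairs $z_k\in\mathbb R^2$. Then
$$\Lambda(u)=\langle u\cdot1,1\rangle=\sum_k\langle1,e_k\rangle^2\,u(z_k).$$
This is a representing measure with at most $\operatorname{rank}H$ atoms. It cannot have fewer, since each atom contributes a matrix of rank one to $H$. ∎

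For $d\ge2$ we have $D\le2d-2$. So Theorem 2 contains the criterion stated in the abstract of [CF], and shows that its last step, to $M_{2d-1}$, is automatic.

By (5), for every $k\ge n+m-2$ the matrix $M_k(\Lambda)$ has the same rank as $H$, and it is positive semidefinite exactly when $H$ is. Thus, if $M_d\succeq0$ and $d\ge n+m-2$, then $M_{d+1}(\Lambda)$ is a *flat* (positive and rank-preserving) extension, and $L$ has a representing measure with $\operatorname{rank}M_d$ atoms. This contains [CF, Corollary 2.4].

## 4. Extremal examples

Let $A$ be a set of $d$ real numbers containing $0$. Put
$$G=A\times A,\qquad f=\prod_{a\in A}(x-a),\qquad g=\prod_{a\in A}(y-a),$$
so that $n=m=d$. An element of $R$ has degree less than $d$ in each variable. If it vanishes on $G$, then counting roots in each variable in turn shows that it is zero. By (4),
$$\{u\in P_k:\ u|_G=0\}=I_k.\tag{6}$$

**The first flat extension can be $M_{2d-1}$** ([CF, Theorem 2.5], with the same example). Let $\Lambda(u)=\sum_{z\in G}u(z)$. By (6), every $M_k(\Lambda)$ with $k\ge d$ is positive semidefinite and recursively generated, with kernel $I_k$. Each therefore satisfies the hypothesis of Theorem 1, and its unique RG extension is the next one. By (4),
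$$\operatorname{rank}M_k(\Lambda)=\#\{(a,b):\ 0\le a,b<d,\ a+b\le k\}.$$
This increases strictly up to $k=2d-2$ and is constant afterwards. So the first flat extension is $M_{2d-1}$. ∎

The next example, and the one in Section 5, use a signed measure with one negative weight on a complete intersection. This device is used by Blekherman [B].

**Proposition 3.** *For every $d\ge3$ there is a positive semidefinite $M_d$ with kernel $I_d$ that has positive semidefinite, recursively generated extensions up to order $2d-3$, but has no representing measure.*

*Proof.* The polynomial $\ell=fg/(xy)$ lies in $R$, has degree $2d-2$, and vanishes at every point of $G$ except the origin. If $u\in R$ vanishes on $G\setminus\{0\}$, then $u-u(0)\ell/\ell(0)$ vanishes on $G$, so $u$ is a scalar multiple of $\ell$. Hence $\sum_{z\in G\setminus\{0\}}u(z)^2$ is positive definite on $R\cap P_{2d-3}$.

Put
$$\Lambda(u)=\sum_{z\in G\setminus\{0\}}u(z)-\varepsilon u(0),$$
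which vanishes on $I$. For small $\varepsilon>0$, the form $\Lambda(u^2)$ is still positive definite on $R\cap P_{2d-3}$. By (4) and (5), for $d\le k\le2d-3$ the matrix $M_k(\Lambda)$ is positive semidefinite with kernel $I_k=I\cap P_k$, and so is recursively generated. But $\Lambda(\ell^2)<0$, so $H\not\succeq0$. By Theorem 2, $\Lambda|_{P_{2d}}$ has no representing measure. ∎

For $d=4$, this gives the negative answer to [F, Question 4.19] that is obtained by computer algebra in [CF, Section 3].

## 5. Degree-reducing relations

Theorem 2.13 of [CF] asserts that a positive, recursively generated, recursively determinate $M_d$ has an RG extension whenever its column relations are *degree-reducing*. That is, each column that depends on earlier columns is a combination of columns of strictly lower degree. The assertion is false.

**Counterexample.** Take $d=3$, $G=\{-1,0,1\}^2$ and
$$f=x^3-x,\qquad g=y^3-y,\qquad h=x^2y+3x^2+3y^2-4.$$
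Display functions on $G$ as arrays with rows $y=1,0,-1$ and columns $x=-1,0,1$. Define $L(u)=\sum_{z\in G}w(z)u(z)$ on $P_6$, where
$$w=\begin{pmatrix}\frac13&2&\frac13\\2&-1&2\\1&2&1\end{pmatrix}.$$
Direct evaluation gives
$$h|_G=\begin{pmatrix}3&-1&3\\-1&-4&-1\\1&-1&1\end{pmatrix},\qquad (wh)|_G=\begin{pmatrix}1&-2&1\\-2&4&-2\\1&-2&1\end{pmatrix}.$$

Thus $L(hu)$ is obtained from $u$ by taking a second difference in $x$ and a second difference in $y$. It vanishes for $u\in P_3$, because each monomial in $P_3$ has degree at most one in some variable. Hence $f,g,h\in\ker M_3$.

Given $u\in P_3$, put $v=u+\frac14u(0)h$, so that $v(0)=0$. Then
$$L(u^2)=L(v^2)=\sum_{z\in G\setminus\{0\}}w(z)v(z)^2\ge0.$$
By (6), equality holds exactly when $v\in I_3=\operatorname{span}(f,g)$. Therefore
$$M_3\succeq0,\qquad \ker M_3=\operatorname{span}(f,g,h).$$
Every nonzero element of this kernel has degree $3$, so $M_3$ is recursively generated. Exactly three columns depend on earlier columns, and all three relations are degree-reducing:
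$$X^3=X,\qquad X^2Y=4\cdot1-3X^2-3Y^2,\qquad Y^3=Y.$$

The kernel of an RG extension $M_4$ would contain
$$xh-(y+3)f=3xy^2+xy-x.$$
This polynomial has degree $3$, so it would lie in $\ker M_3$. But none of $f,g,h$ has an $xy^2$ term. So no RG extension exists. ∎

The obstruction is of the same kind as in [CF, Example 2.12]. The proof of [CF, Theorem 2.13] begins by assuming the range inclusion, which had been established only when $\ker M_d=I_d$. The following statement is correct, whether or not the relations reduce degree.

**Proposition 4.** *Suppose that $M_d\succeq0$ and $I_d\subseteq\ker M_d$. Then $M_d$ has an RG extension if and only if*
$$\Lambda(hP_{d+2})=0\quad\text{for every }h\in\ker M_d.$$
*In that case the extension is unique and equals $M_{d+1}(\Lambda)$.*

*Proof.* By Step 2, the only candidate is $M_{d+1}(\Lambda)$. Let $K$ be its kernel. The displayed condition says exactly that $h,xh,yh\in K$ for every $h\in\ker M_d$, so it is necessary.

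Conversely, the condition gives $\ker M_d\subseteq K$, and hence the range inclusion, as in Step 3. Since $K\cap P_d\subseteq\ker M_d$, it also shows that multiplication by $x$ or $y$ maps $K\cap P_d$ into $K$. Iteration and linearity show that $M_{d+1}(\Lambda)$ is recursively generated. ∎
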